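\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\B}{\mathsf B}
\newcommand{\TSP}{\operatorname{TSP}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}

\title{A halving proof that planar lamplighter is not of negative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from first principles, of the recent theorem that the square root of the word metric on $\Z_2\wr\Z^2$ has no bi-Lipschitz embedding into Hilbert space, including the sharp distortion $\sqrt{\log n}$ over the $n\times n$ torus. By the Pythagorean theorem, an embedding makes the cost of traveling salesman tours comparable to a submodular function. Repeatedly discarding half of the columns and half of the rows of a square shows that such a comparison loses a logarithmic factor. Submodularity also shows that no snowflake of $\Z_2\wr\Z^2$ embeds into Hilbert space.
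\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the following theorem of Antonelli, Caputo, Cavallucci, Nalon, Naor and Wald~\cite[Theorem~1.1]{ACCNNW}.

\begin{theorem}\label{thm:main}
There is no bi-Lipschitz embedding of $(\Z_2\wr\Z^2,d^{1/2})$ into $\ell_2$. For every integer $n\ge2$, the Euclidean distortion of $(\Z_2\wr\Z_n^2,d^{1/2})$ is bounded above and below by positive universal constant multiples of $\sqrt{\log n}$.
\end{theorem}

Here $d$ is the standard word metric; Section~\ref{sec:notation} recalls the definitions. The square root of the $L_1$ metric is Hilbertian~\cite{Sch38}, so Theorem~\ref{thm:main} rules out a bi-Lipschitz embedding of $\Z_2\wr\Z^2$ into $L_1$. That had been asked by Naor and Peres~\cite[Question~10.1]{NP11}.

The proof in~\cite{ACCNNW}, which was inspired by work of Gartland and Ostrovskii~\cite{GO26} on transportation cost, has four ingredients. The first is a Poincar\'e inequality, proved by Fourier analysis, that compares Bernoulli noise at all densities with noise on a random cross. The second is a lower bound on the expected length of a tour through a Bernoulli set. The third is an embedding that transfers the result from the torus to the plane. The fourth is the upper bound on the distortion, quoted from~\cite{BMSZ22}, where it is derived from stochastic embeddings into trees.

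We keep the plan of~\cite{ACCNNW}, which is to play axis-parallel lines against sparse sets of all densities, but we need none of these four ingredients. The Poincar\'e inequality is replaced by the Pythagorean theorem and a one-step recursion. Our sparse sets are pieces of lattices, whose tours are trivial to bound from below, and the plane and the torus are treated at once. The upper bound is proved by a direct count. No outside result is used in the proofs.

\subsection{On the proof of Theorem~\ref{thm:main}}\label{sec:outline}
Let $G$ be $\Z^2$ or $\Z_n^2$. For a finite set $A\subset G$, let $\tau(A)=d((A,0),(\emptyset,0))$. This is the least number of steps and switches that the lamplighter needs in order to leave the origin, switch the lamps in $A$, and return. Clearly $\tau$ is nondecreasing under inclusion. A closed walk through an $r$-separated set takes at least $r$ steps from each point of the set to the next, so
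\begin{equation}\label{eq:separated}
\tau(A)\ge r|A|\qquad\text{if $A$ is $r$-separated and $|A|\ge2$.}
\end{equation}

Given a finite set $Q$, we say that $V:2^Q\to[0,\infty)$ has \emph{diminishing returns} if
\begin{equation}\label{eq:DR}
\forall\, S'\subset S\subset Q,\ \forall\, T\subset Q,\qquad V(S\cup T)-V(S'\cup T)\le V(S)-V(S').
\end{equation}
In other words, $V$ is submodular and (take $T=S$) nondecreasing. Hilbert space enters the lower bound only through the next lemma, which is proved in Section~\ref{sec:pythagoras}.

\begin{lemma}\label{lem:pythagoras}
Let $Q\subset G$ be finite and let $\theta,D>0$. Suppose that $f:2^Q\to\ell_2$ satisfies
\begin{equation}\label{eq:embedding}
\forall A,B\subset Q,\qquad \tau(A\triangle B)^\theta\le\|f(A)-f(B)\|_2\le D\,\tau(A\triangle B)^\theta.
\end{equation}
Then there is $V:2^Q\to[0,\infty)$ with diminishing returns such that $\frac14\tau^{2\theta}\le V\le D^2\tau^{2\theta}$ on $2^Q$.
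\end{lemma}

The factor $\log n$ comes from the following inequality, which is proved in Section~\ref{sec:halving}. By a \emph{line} of a square we mean one of its rows or columns.

\begin{proposition}\label{prop:halving}
Let $k\in\N$, $N=2^k$ and $Q=\{0,\ldots,N-1\}^2$, and suppose that $V:2^Q\to[0,\infty)$ has diminishing returns. Then there are $H_0,\ldots,H_{k-1}\subset Q$, with $H_j$ consisting of $N^2/2^{2j+1}$ points of a single coset of $2^j\Z^2$, such that
\begin{equation}\label{eq:halving}
\sum_{j=0}^{k-1}2^jV(H_j)\le\sum_{L\text{ a line of }Q}V(L).
\end{equation}
\end{proposition}

These two statements give the lower bounds in Theorem~\ref{thm:main}. If $G=\Z^2$, let $k\in\N$ be arbitrary, and if $G=\Z_n^2$, let $k=\lfloor\log_2n\rfloor$. In both cases we may regard $Q=\{0,\ldots,N-1\}^2$, where $N=2^k$, as a subset of $G$. Suppose that $(\Z_2\wr G,d^{1/2})$ embeds into $\ell_2$ with distortion $D$. Restricting the embedding to $\{(A,0):A\subset Q\}$ gives~\eqref{eq:embedding} with $\theta=1/2$. Let $V$ be as in Lemma~\ref{lem:pythagoras} and let $H_0,\ldots,H_{k-1}$ be as in Proposition~\ref{prop:halving}. Then
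\begin{equation}\label{eq:costs}
\tau(L)\le5N\ \text{ for every line $L$}\qquad\text{and}\qquad \tau(H_j)\ge\frac{N^2}{2^{j+1}}\ \text{ for every $j$.}
\end{equation}
For the first bound, walk to $L$, along $L$, and back, using at most $4N$ steps and $N$ switches. For the second, two distinct points of $H_j$ differ in some coordinate by an amount between $2^j$ and $N-2^j$. Hence $H_j$ is $2^j$-separated, also in the torus since $N\le n$, and~\eqref{eq:separated} applies because $|H_j|\ge2$. As $\frac14\tau\le V\le D^2\tau$, a substitution of~\eqref{eq:costs} into~\eqref{eq:halving} gives
\[
k\cdot\frac{N^2}{8}\le 2N\cdot5ND^2,\qquad\text{that is,}\qquad D\ge\sqrt{k/80}.
\]
For $G=\Z^2$ this cannot hold for all $k$, and for $G=\Z_n^2$ it is the required lower bound.

The rest of Theorem~\ref{thm:main} is the following known bound~\cite[Corollary~8]{BMSZ22}, for which Section~\ref{sec:upper} gives a direct proof.\footnote{We write $a\lesssim b$ if $a\le Kb$ for a universal constant $K$.}

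\begin{proposition}\label{prop:upper}
For every $n\ge2$ there is $f:\Z_2\wr\Z_n^2\to\ell_2$ such that
\[
\forall u,v\in\Z_2\wr\Z_n^2,\qquad \tfrac16\,d(u,v)\le\|f(u)-f(v)\|_2^2\lesssim(\log n)\,d(u,v).
\]
\end{proposition}

Several of the ideas that we use have precedents. The function $V$ of Lemma~\ref{lem:pythagoras} is an expected conditional variance, and its submodularity is a standard fact, closely related to the Efron--Stein inequality~\cite{ES81}. B\"ohm, Byrka, Lewandowski and Marcinkowski~\cite{BBLM23} showed that on diamond graphs, approximating Steiner tree or tour costs by a submodular function loses a logarithmic factor. They charge the increment of the function between consecutive scales to its increments along paths, and Proposition~\ref{prop:halving} uses the same kind of accounting. What we add is the link between such questions and embeddings of lamplighters, and the alternation between columns and rows that yields the sharp bound in the grid. The embedding in Proposition~\ref{prop:upper} records the lamps in balls that avoid the lamplighter, an idea from~\cite{NP11}. Its analysis follows that of the greedy algorithm for online Steiner trees~\cite{IW91,AA93}.

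\subsection{A further result}
It is shown in~\cite{ACCNNW} that the $\theta$-snowflake of the zero section $(\Z_2\wr\Z^2)_0$ does not embed into $\ell_2$ when $\theta\ge1/2$, and Question~1.7 there asks whether it does for some smaller $\theta$. Lemma~\ref{lem:pythagoras} gives a negative answer.

\begin{theorem}\label{thm:snowflake}
For no $0<\theta\le1$ does $((\Z_2\wr\Z^2)_0,d^\theta)$ admit a bi-Lipschitz embedding into $\ell_2$.
\end{theorem}

The proof, in Section~\ref{sec:snowflake}, applies the lemma to the configuration that Alon and Azar~\cite{AA93} devised for online Steiner trees in the plane. It plays no part in the proof of Theorem~\ref{thm:main}.

\section{Notation and terminology}\label{sec:notation}

A map $f$ from a metric space $(\mathcal M,\delta)$ to $\ell_2$ has distortion at most $D$ if, after rescaling $f$, we have $\delta(u,v)\le\|f(u)-f(v)\|_2\le D\delta(u,v)$ for all $u,v\in\mathcal M$. The Euclidean distortion of $(\mathcal M,\delta)$ is the infimum of the $D$ for which such a map exists.

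We equip $G\in\{\Z^2,\Z_n^2\}$ with the word metric $d_G$ of the generators $\pm(1,0),\pm(0,1)$, and write $\B(z,r)$ for the closed ball with center $z$ and radius $r$. A set is $r$-separated if its distinct points are at distance at least $r$.

An element of $\Z_2\wr G$ is a pair $(A,x)$, where the finite set $A\subset G$ is the set of lit lamps and $x\in G$ is the position of the lamplighter. The zero section $(\Z_2\wr G)_0$ consists of the pairs with $x=0$. An edge of the standard Cayley graph is either a \emph{step}, which moves $x$ to a neighbor, or a \emph{switch}, which replaces $A$ by $A\triangle\{x\}$. The word metric is therefore
\begin{equation}\label{eq:metric}
d\big((A,x),(A',x')\big)=|A\triangle A'|+\TSP(A\triangle A';x,x'),
\end{equation}
where $\TSP(S;x,x')$ is the least length of a walk in $G$ from $x$ to $x'$ that visits all of $S$. In particular, $d((A,0),(A',0))=\tau(A\triangle A')$.

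\section{Proof of Lemma~\ref{lem:pythagoras}}\label{sec:pythagoras}

View $f$ as a vector in the Hilbert space of all $h:2^Q\to\ell_2$, with $\|h\|^2=2^{-|Q|}\sum_{A\subset Q}\|h(A)\|_2^2$. For $B\subset Q$, let $\sigma_B$ be the isometry $(\sigma_Bh)(A)=h(A\triangle B)$. For $S\subset Q$, define
\[
P_S=2^{-|S|}\sum_{B\subset S}\sigma_B\qquad\text{and}\qquad V(S)=\|f-P_Sf\|^2.
\]
The operator $P_S$ averages over the states of the lamps in $S$. It is the orthogonal projection onto the functions that do not depend on those lamps, and $P_SP_T=P_{S\cup T}$.

If $S'\subset S$, then $P_{S'}f-P_Sf$ lies in the range of $P_{S'}$, so it is orthogonal to $f-P_{S'}f$. By the Pythagorean theorem, $V(S)-V(S')=\|P_{S'}f-P_Sf\|^2$. The same identity for the pair $S'\cup T\subset S\cup T$ gives~\eqref{eq:DR}:
\[
V(S\cup T)-V(S'\cup T)=\|P_T(P_{S'}f-P_Sf)\|^2\le\|P_{S'}f-P_Sf\|^2=V(S)-V(S').
\]
Finally, $f-\sigma_Sf=(f-P_Sf)-\sigma_S(f-P_Sf)$. Hence, by~\eqref{eq:embedding} and the triangle inequality,
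\[
\tfrac12\tau(S)^\theta\le\tfrac12\|f-\sigma_Sf\|\le\|f-P_Sf\|\le\max_{B\subset S}\|f-\sigma_Bf\|\le D\tau(S)^\theta.
\]
Squaring completes the proof.\qed

\section{Proof of Proposition~\ref{prop:halving}}\label{sec:halving}

For a product set $F=X\times Y\subset Q$, write
\[
R(F)=\sum_{y\in Y}V(X\times\{y\})\qquad\text{and}\qquad C(F)=\sum_{x\in X}V(\{x\}\times Y)
\]
for the sums of $V$ over its rows and over its columns. Let $F'=X'\times Y$ with $X'\subset X$, and pass from $F$ to $F'$ by shrinking one row at a time. By~\eqref{eq:DR}, shrinking row $y$ lowers $V$ by at most $V(X\times\{y\})-V(X'\times\{y\})$. Thus $V(F)-V(F')\le R(F)-R(F')$. By this and symmetry,
\begin{equation}\label{eq:deletion}
\text{deleting columns does not increase $R-V$, and deleting rows does not increase $C-V$.}
\end{equation}

Put $F_0=Q$. Suppose that $j<k$ and that $F_j$ is the intersection of $Q$ with a coset of $2^j\Z^2$, so it has $2^{k-j}$ rows and $2^{k-j}$ columns. Form $H_j$ by keeping every other column of $F_j$, choosing the parity for which $2C(H_j)\le C(F_j)$. Then form $F_{j+1}$ by keeping every other row of $H_j$, choosing the parity for which $2R(F_{j+1})\le R(H_j)$. The set $H_j$ has the required form, and $F_{j+1}$ is the intersection of $Q$ with a coset of $2^{j+1}\Z^2$.

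Let $\Phi=R+C-V$. By~\eqref{eq:deletion} and the two choices of parity,
\begin{align*}
\Phi(F_j)&\ge(R-V)(H_j)+2C(H_j)\\
&=R(H_j)+2(C-V)(H_j)+V(H_j)\\
&\ge2R(F_{j+1})+2(C-V)(F_{j+1})+V(H_j)=2\Phi(F_{j+1})+V(H_j).
\end{align*}
Since $F_k$ is a single point, $\Phi(F_k)=V(F_k)\ge0$. Iterating, we get
\[
\sum_{j=0}^{k-1}2^jV(H_j)\le\Phi(Q)\le R(Q)+C(Q),
\]
which is~\eqref{eq:halving}.\qed

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

For $z\in G=\Z_n^2$ and an integer $0\le r<n/2$, define the \emph{view} $\pi_{z,r}(A,x)$ to be $A\cap\B(z,r)$ if $x\notin\B(z,r)$, and to be a special symbol $*$ otherwise. For $u,v\in\Z_2\wr G$, set
\[
\rho(u,v)=\1_{\{u\ne v\}}+\sum_{0\le r<n/2}\frac{|\{z\in G:\pi_{z,r}(u)\ne\pi_{z,r}(v)\}|}{(r+1)^2}.
\]
This is a positive combination of kernels of the form $\1_{\{\pi(u)\ne\pi(v)\}}$. Each of them satisfies the triangle inequality and equals $\frac12\|e_{\pi(u)}-e_{\pi(v)}\|_2^2$, where the $e$'s are orthonormal. So $\rho$ is a metric, and a weighted direct sum gives $f$ with $\|f(u)-f(v)\|_2^2=\rho(u,v)$.

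A switch changes no view. A step from $x$ to $x'$ can change $\pi_{z,r}$ only if $z$ is at distance exactly $r$ from $x$ or from $x'$, and there are at most $8(r+1)$ such $z$. Hence adjacent $u,v$ satisfy $\rho(u,v)\le1+\sum_{0\le r<n/2}8/(r+1)\lesssim\log n$. The triangle inequality gives $\rho\lesssim(\log n)\,d$.

For the other inequality, let $u=(A,x)$ and $v=(A',x')$ be distinct. List the points of the set $\{x,x'\}\cup(A\triangle A')$ as $t_0=x,t_1,\ldots,t_m$, with $t_1=x'$ if $x'\ne x$. For $i\ge1$ put $\delta_i=\min_{j<i}d_G(t_i,t_j)$, so that $1\le\delta_i\le n$. Take a geodesic from $x$ to $x'$ and insert, for each remaining $t_i$ in turn, a round trip from a nearest earlier point. This walk has length at most $2\sum_i\delta_i$. Since $|A\triangle A'|\le1+m$, it follows from~\eqref{eq:metric} that $d(u,v)\le1+3\sum_i\delta_i$.

Fix $i\ge1$ and an integer $0\le r<\delta_i/2$. As $2r<n$, there are $2r^2+2r+1\ge(r+1)^2$ points $z\in\B(t_i,r)$. For each of them, $t_i$ is the first point of the list that lies in $\B(z,r)$. In particular $x\notin\B(z,r)$, and either $x'\in\B(z,r)$ or $t_i\in A\triangle A'$. In both cases $\pi_{z,r}(u)\ne\pi_{z,r}(v)$. So each such pair $(i,r)$ contributes at least $1$ to $\rho(u,v)$, and nothing is counted twice because $(z,r)$ determines $i$. Therefore $\rho(u,v)\ge1+\frac12\sum_i\delta_i\ge\frac16d(u,v)$.\qed

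\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:snowflake}}\label{sec:snowflake}

Suppose that there is an embedding with distortion $D$. Fix an integer $M\ge2$, and put $N=M^{2M}$ and $s_j=N/M^{2j}$ for $0\le j\le M$. Let $V$ be given by Lemma~\ref{lem:pythagoras} for $Q=\{0,\ldots,N-1\}^2\subset\Z^2$.

Start with $y_0=0$ and $S_0=\emptyset$. At stage $j=1,\ldots,M$, consider the $M$ \emph{candidates}
\[
\{0,s_j,2s_j,\ldots,N-s_j\}\times\{y_{j-1}+a s_j\},\qquad a=0,\ldots,M-1.
\]
Form $S_j$ by adding to $S_{j-1}$ a candidate that raises $V$ the most, and let $y_j$ be its height. Every height that occurs after stage $i$ exceeds $y_i$ by at most $(M-1)\sum_{j>i}s_j\le s_i/M$. In particular, all candidates lie in $Q$.

We have $\tau(S_M)\le7N$. Indeed, traversing the row at height $y_M\le N/2$ and returning to the origin takes at most $3N$ steps. Vertical detours to the $N/s_i$ points added at stage $i$ take at most $2N/M$ steps for each $i$. There are at most $2N$ switches. On the other hand, the union $U_j$ of the candidates at stage $j$ is $s_j$-separated and has $MN/s_j$ points, so $\tau(U_j)\ge MN$ by~\eqref{eq:separated}.

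Choose $j$ with $V(S_j)-V(S_{j-1})\le V(S_M)/M$, and add all $M$ candidates of stage $j$ to $S_{j-1}$, one at a time. By~\eqref{eq:DR} and the choice of $S_j$, each addition raises $V$ by at most $V(S_M)/M$. Since $V$ is nondecreasing,
\[
\tfrac14(MN)^{2\theta}\le V(U_j)\le V(S_{j-1}\cup U_j)\le V(S_{j-1})+V(S_M)\le2V(S_M)\le2D^2(7N)^{2\theta}.
\]
This is false when $M$ is large enough.\qed

\end{document}
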